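\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\title{The difference of two mirrors: a short proof of the periscope theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The periscope theorem of Plakhov, Tabachnikov and Treschev identifies the maps between parallel beams in $\R^{n+1}$ that two mirrors can produce: they are the gradient diffeomorphisms. We obtain both directions of this theorem from one observation: the vector joining the two reflection points moves on a paraboloid with focus at the origin. We also give short, self-contained proofs of their results for beams in $\R^3$, where 4 reflections suffice for an orientation reversing diffeomorphism and 6 for an arbitrary one.
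\end{abstract}

\begin{quote}
{\small {\bf Mathematics subject classifications:} 78A05, 37C83}
\end{quote}

\begin{quote}
{\small {\bf Key words and phrases:} geometrical optics, billiards, periscope, confocal paraboloids, gradient maps}
\end{quote}

\section{Introduction}

One of the oldest facts of geometrical optics is that a parabolic mirror turns the rays leaving its focus into a parallel beam. The purpose of this paper is to show that this fact also governs the systems of two mirrors, of arbitrary shape, that turn a parallel beam into another one with the same direction. Such systems are called periscopes.

A periscope defines a map between the cross sections of the two beams. Plakhov, Tabachnikov and Treschev \cite{PTT} proved that this map is a gradient, and that every gradient diffeomorphism of disjoint bounded convex domains arises in this way. They compute the reflected velocity and the sides of a right triangle attached to each ray. They then invoke the constancy of the optical path length for one implication, and the converse principle for the other.

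In Section \ref{two}, we subtract the first mirror from the second. At corresponding points the mirrors have parallel tangent hyperplanes, so their difference reflects light as they do, and it sends the rays from the origin in the direction of the beam. Hence it lies on a paraboloid. Conversely, adding a paraboloid to a mirror produces its partner. Both implications reduce to the fact that a linear subspace containing two of the vectors $a$, $b$, $b-a$ contains the third. The formula for the reflected velocity, the triangle, and the two optical principles are no longer needed.

In Section \ref{three}, we simplify the proofs of the 4- and 6-reflection theorems of \cite{PTT}. We keep the strategy of that paper: factor the map locally into gradients, move the intermediate beams apart, and put the resulting periscopes at different heights. A nested ordering of the periscopes allows the local pieces to overlap. This removes the partition of the domain, the piecewise smooth version of the periscope theorem, and the convex extensions used there. For 6 reflections, two quadratures replace the hyperbolic equation. Section \ref{questions} contains two questions.

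Let us indicate the closest earlier work.

That a periscope induces a gradient map was observed by Oliker \cite{O} and by Glimm and Oliker \cite{GO}. Paraboloids occur in \cite{GO} as well, where each reflector is described as an envelope of a family of them. We use a single paraboloid, and the classical Minkowski addition of hypersurfaces at points with parallel tangent hyperplanes.

Vanderbei and Traub \cite[Section 3]{VT} derive the equations of both mirrors for $n=2$. They solve the reflection law for the slopes and check, by differentiating in coordinates, that the optical path length is constant. Our paraboloids are the level sets of this length, so our argument is a geometric form of the same classical principle. In this form the computation disappears and the converse comes at the same time. The comparison of slopes by which we exclude unwanted reflections is taken from \cite{PTT}.

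Tabachnikov \cite{T} treats spherical and reversed periscopes. Croke and Hicks \cite{CH} design four-mirror systems by means of the Cartan--K\"ahler theorem. A related factorization problem, for optimal transport maps of closed manifolds, is solved in \cite{AG} by the Nash--Moser method. None of the results of these papers is used in our proofs.

\section{Transformations by two mirrors}
\label{two}

Write $\R^{n+1}=\R^n\times\R$ and call $v=(0,1)$ the upward direction. Domains are connected, and smooth means $C^\infty$. Let $f:D_1\to D_2$ be a diffeomorphism of bounded domains in $\R^n$, and put $g(x)=f(x)-x$.

A collection of mirrors \emph{realizes} $f$ if, for each $x\in D_1$, the upward ray arriving from below along $\{x\}\times\R$ eventually leaves upward along $\{f(x)\}\times\R$. The ray is reflected whenever it meets a mirror. As in \cite{PTT}, a \emph{2-mirror system} consists of the graphs of smooth functions $\Phi_1:D_1\to\R$ and $\Phi_2:D_2\to\R$, and each ray is reflected once in the first graph and then once in the second.

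\begin{theorem}[Periscope Theorem]\label{t1}
(a) If a 2-mirror system realizes $f$, then $g=\nabla(c\Phi_1)$ for a constant $c>0$.

(b) Let $D_1$ and $D_2$ be convex and disjoint, and let $g=\nabla G$. Then the two-parameter family
\begin{equation}\label{mirrors}
\Phi_1(x)=\frac{G(x)}{c}+h,\qquad
\Phi_2(f(x))=\Phi_1(x)+\frac{|g(x)|^2-c^2}{2c},
\end{equation}
where $c>0$ and $h\in\R$, contains all 2-mirror systems realizing $f$. Each of its members with $c>\sqrt3\,\sup|g|$ realizes $f$.
\end{theorem}

We first recall the focal property. The paraboloids
$$
P_c=\Big\{(\xi,\zeta):\ \zeta=\frac{|\xi|^2-c^2}{2c}\Big\},\qquad c>0,
$$
are the level sets $|w|-\langle w,v\rangle=c$, and they foliate the complement $\Omega$ of the half-axis $\{tv:t\ge0\}$. For $w=(\xi,\zeta)\in P_c$, let $T_w$ be the tangent space of $P_c$ at $w$, viewed as a linear subspace of $\R^{n+1}$. Its slope is $\xi/c$. It is orthogonal to the gradient $w/|w|-v$ of the defining function, so \emph{$T_w$ is the unique hyperplane whose reflection interchanges the directions of $w$ and $v$.}

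\begin{proof}[Proof of Theorem \ref{t1}]
Parametrize two graphs by $A_1(x)=(x,\Phi_1(x))$ and $A_2(x)=(f(x),\Phi_2(f(x)))$, and consider their difference
$$
w=A_2-A_1 ,
$$
whose horizontal component is $g$. When $w$ takes values in $\Omega$, we have three conditions, each to be imposed at all points of $D_1$:
$$
{\rm(i)}\ \im dA_1\subset T_w,\qquad
{\rm(ii)}\ \im dA_2\subset T_w,\qquad
{\rm(iii)}\ \im dw\subset T_w.
$$
Since $dw=dA_2-dA_1$, \emph{any two of them imply the third.} By the focal property, (i) and (ii) are the reflection laws at $A_1$ and $A_2$ for the broken line with successive directions $v,w,v$. Condition (iii) says that $w$ stays on one paraboloid $P_c$.

(a) A graph always deflects a vertical ray, so $w\in\Omega$. Conditions (i) and (ii) hold, hence $w$ stays on some $P_c$. Comparing slopes in (i) gives $\nabla\Phi_1=g/c$.

(b) Formulas (\ref{mirrors}) say exactly that $\nabla\Phi_1=g/c$ and $w\in P_c$, that is, that (i) and (iii) hold. So they hold for every system realizing $f$. Conversely, they imply (ii). Thus the broken lines obey both reflection laws, and $\nabla\Phi_2(f(x))=g(x)/c$.

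It remains to exclude other contacts with the mirrors. The vertical half-lines have none, because the mirrors are graphs over disjoint sets. Let $M=\sup|g|$, which is finite since the domains are bounded. By convexity, both $\Phi_i$ are Lipschitz with constant $M/c$. If the segment $A_1A_2$ met one of the mirrors twice, then $w$ would be parallel to a chord of that mirror, and so
$$
\frac{c^2-|g|^2}{2c}\le\frac Mc\,|g| .
$$
This is impossible when $c^2>3M^2$.
\end{proof}

Convexity was needed only for the Lipschitz bound, and compactness serves equally well. As usual, smooth functions and diffeomorphisms on compact domains are understood to be restrictions of smooth functions and diffeomorphisms defined on neighborhoods.

\begin{corollary}\label{compact}
Every gradient diffeomorphism between disjoint compact domains is realized by a 2-mirror system, which may be shifted vertically at will.
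\end{corollary}

\begin{proof}
If $f=\nabla\varphi$, then $g=\nabla G$ with $G=\varphi-|x|^2/2$. Up to additive constants, the functions $c\Phi_1$ and $c\Phi_2$ in (\ref{mirrors}) are $G$ and $(G+|g|^2/2)\circ f^{-1}$. These do not depend on $c$, and they are Lipschitz on their compact domains. Repeat the proof of (b) with a common Lipschitz constant $M\ge\sup|g|$.
\end{proof}

\section{Transformations of beams in $\R^3$}
\label{three}

Locally, a map is a gradient if and only if its Jacobi matrix is symmetric. This property is preserved by sums, by inverses, and by composition with translations on either side.

The passage from local factorizations to mirrors is the same in every dimension. The domains $D_1$ and $D_2$ may now intersect.

\begin{lemma}\label{stack}
Let $f:D_1\to D_2$ be a diffeomorphism of compact domains, and let $r\ge2$. If $f$ is a composition of $r$ gradient diffeomorphisms near each point of $D_1$, then finitely many mirrors realize $f$, with exactly $2r$ reflections of each ray.
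\end{lemma}

\begin{proof}
Cover $D_1$ by closed balls $B_1,\dots,B_m$ on which $f$ factors in this way, all lying in a neighborhood of $D_1$ where $f$ is injective. The factorization on $B_k$ passes through $r-1$ intermediate domains. By inserting a translation and its inverse between consecutive factors, make the intermediate domains, for all $k$, disjoint from one another and from all the sets $B_j$ and $f(B_j)$.

By Corollary \ref{compact}, each factor is realized by a periscope. Let $X_k$ be the periscope of the first factor on $B_k$, and let $Y_k$ be the sequence of periscopes of the remaining factors. Give each periscope its own horizontal slab, the order from bottom to top being
$$
X_1,\ X_2,\ \dots,\ X_m,\ Y_m,\ \dots,\ Y_2,\ Y_1 .
$$

Given $x\in D_1$, take the least $k$ with $x\in B_k$. The ray over $x$ misses $X_1,\dots,X_{k-1}$, and $X_k$ moves it to an intermediate domain. The only further mirror over that domain is the first mirror of $Y_k$, so the ray enters $Y_k$ and comes out over $f(x)$. By injectivity, $f(x)\notin f(B_j)$ for $j<k$. Hence the ray misses $Y_{k-1},\dots,Y_1$.
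\end{proof}

\subsection{The orientation reversing case}

As in \cite{PTT}, the factorization into two gradients leads to a hyperbolic equation. We work from the start along the eigendirections of $Df$. The equation then appears in normal form, and Picard's classical method of successive approximations solves it directly.

\begin{proposition}\label{twograd}
An orientation reversing diffeomorphism $f$ of plane domains factors, near each point, into two gradient diffeomorphisms.
\end{proposition}

\begin{proof}
Since $\det Df<0$, the matrix $Df$ has eigenvalues $\lambda>0>\mu$ and two smooth transverse fields of eigendirections. Local first integrals of these fields give coordinates $s,t$, centered at the given point, in which
$$
f_s=\lambda x_s,\qquad f_t=\mu x_t .
$$
Define $\alpha,\beta$ by $x_{st}=\alpha x_s+\beta x_t$. Suppose that $\varphi$ has a nondegenerate critical point at $s=t=0$ and satisfies
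\begin{equation}\label{pde}
\varphi_{st}=\alpha\varphi_s+\beta\varphi_t .
\end{equation}
Then its gradient $p$ with respect to $x$ is a local diffeomorphism. Differentiating $\varphi_s=\langle p,x_s\rangle$ and $\varphi_t=\langle p,x_t\rangle$, we get
$$
\langle p_t,x_s\rangle=\langle p_s,x_t\rangle=\varphi_{st}-\langle p,x_{st}\rangle=0 .
$$
The Jacobi matrix $K$ of $f\circ p^{-1}$ takes the basis $p_s,p_t$ to $\lambda x_s,\mu x_t$. Therefore $\langle Kp_s,p_t\rangle=0=\langle p_s,Kp_t\rangle$, so $K$ is symmetric, and $f=(f\circ p^{-1})\circ p$ is the required factorization.

To find $\varphi$, put $\varphi=(s^2+t^2)/2+\int_0^s\!\int_0^t u$. Equation (\ref{pde}) becomes $u=u_0+Lu$, where $u_0=\alpha s+\beta t$ and
$$
Lu=\alpha\int_0^t u(s,t')\,dt'+\beta\int_0^s u(s',t)\,ds' .
$$
Work on a square $|s|,|t|\le\varepsilon$ on which $\varepsilon(\max|\alpha|+\max|\beta|)\le1/2$. Let $\|u\|_k$ be the largest absolute value there of the derivatives of $u$ of order at most $k$. The Leibniz rule gives
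$$
\|Lu\|_k\le\tfrac12\|u\|_k+C_k\|u\|_{k-1},
$$
with no last term for $k=0$. Indeed, a derivative of $u$ of order $k$ can occur only under an integral sign, with the coefficient $\alpha$ or $\beta$ undifferentiated. So every partial sum $S$ of $\sum_{j\ge0}\|L^ju_0\|_k$ satisfies
$$
S\le\|u_0\|_k+\tfrac12S+C_k\sum_{j\ge0}\|L^ju_0\|_{k-1}.
$$
By induction on $k$, all these series converge, and $u=\sum_{j\ge0}L^ju_0$ is a smooth solution. Finally, $u(0,0)=0$, so $\varphi$ equals $(s^2+t^2)/2$ up to terms of third order, and its critical point is nondegenerate.
\end{proof}

Lemma \ref{stack} with $r=2$ now gives Theorem 2 of \cite{PTT}.

\begin{theorem}\label{t2}
For every orientation reversing diffeomorphism of compact plane domains, there are finitely many mirrors in $\R^3$ that realize it with 4 reflections of each ray. \qed
\end{theorem}

\subsection{Arbitrary diffeomorphisms}

An example of Glutsyuk \cite[Example 1]{PTT} shows that two gradient factors do not always suffice. In \cite{PTT}, the general case is reduced to Theorem \ref{t2} by a reflection of the plane. One can instead write down three factors explicitly, using the familiar device of changing one coordinate at a time.

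\begin{proposition}\label{threegrad}
Every diffeomorphism $f=(f_1,f_2)$ of plane domains factors, near each point, into three gradient diffeomorphisms.
\end{proposition}

\begin{proof}
A function $F$ with $dF\ne0$ at a point is, near that point, the $i$th component of a gradient diffeomorphism, for either value of $i$. To see this, take the point as the origin, let $j$ be the other index, and use the potential
$$
\int_0^{x_i}F\,dx_i+\frac{\kappa x_j^2}{2}.
$$
Its Hessian determinant at the origin is $\kappa\,\partial_iF-(\partial_jF)^2$, which vanishes for at most one $\kappa$.

Choose in this way a gradient diffeomorphism $x\mapsto y$ with $y_2=f_2$. At the given point $\partial y_1/\partial x_1=\kappa$, so by avoiding one more value of $\kappa$ we ensure that $d(f_1-y_1)\ne0$. Regard $f_1-y_1$ as a function of $y$, and choose a gradient diffeomorphism $y\mapsto p$ with $p_1=f_1-y_1$. Then
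$$
f=y+(p_1,0).
$$
As functions of $p$, both summands are gradients: the first is inverse to a gradient diffeomorphism, and the second is $\nabla(p_1^2/2)$. Thus $x\mapsto y\mapsto p\mapsto f$ is the required factorization.
\end{proof}

Lemma \ref{stack} with $r=3$ yields the 6-reflection result, Corollary 2 of \cite{PTT}, independently of Proposition \ref{twograd}.

\begin{corollary}\label{six}
For every diffeomorphism of compact plane domains, there are finitely many mirrors in $\R^3$ that realize it with 6 reflections of each ray. \qed
\end{corollary}

\section{Open questions}
\label{questions}

Our arguments do not determine the least number of reflections, which is asked for in \cite{PTT}. In all the systems above the beam becomes vertical after every second reflection. Dropping this restriction suggests two questions.

\begin{question}
Can the mirrors in Theorem \ref{t2} be found by quadratures and inversion of maps alone, as those in Corollary \ref{six} can?
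\end{question}

\begin{question}
Do 4 reflections suffice for every smooth orientation preserving diffeomorphism of compact plane domains?
\end{question}

\begin{thebibliography}{9}

\bibitem{AG} M. Abdelgalil and T. T. Georgiou. A Ballantine-type factorization of diffeomorphisms. arXiv:2609.06180.

\bibitem{CH} C. B. Croke and R. A. Hicks. Solution to the bundle-to-bundle mapping problem of geometric optics using four freeform reflectors. \emph{J. Opt. Soc. Amer. A} {\bf 31} (2014), 2097--2104.

\bibitem{GO} T. Glimm and V. Oliker. Optical design of two-reflector systems, the Monge--Kantorovich mass transfer problem and Fermat's principle. \emph{Indiana Univ. Math. J.} {\bf 53} (2004), 1255--1277.

\bibitem{O} V. Oliker. Mathematical aspects of design of beam shaping surfaces in geometrical optics. In: \emph{Trends in Nonlinear Analysis}, Springer, 2003.

\bibitem{PTT} A. Plakhov, S. Tabachnikov and D. Treschev. Billiard transformations of parallel flows: a periscope theorem. \emph{J. Geom. Phys.} {\bf 115} (2017), 157--166; arXiv:1602.07961.

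\bibitem{T} S. Tabachnikov. Two variations on the periscope theorem. \emph{Regul. Chaotic Dyn.} {\bf 25} (2020), 11--17.

\bibitem{VT} R. J. Vanderbei and W. A. Traub. Pupil mapping in 2-D for high-contrast imaging. arXiv:astro-ph/0412045.

\end{thebibliography}

\end{document}
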